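\documentclass[12pt,leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\back}{\backslash}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Non-compact Cycles and Holomorphy of the Theta Lift]
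{Non-compact Special Cycles in Arbitrary Signature and the Holomorphy of the Kudla-Millson Lift}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

The theta lift $\La$ of Kudla and Millson (\cite{KMI,KMII,KM90}) sends rapidly decreasing closed forms on an arithmetic quotient $M$ of the symmetric space of $O(p,q)$ to holomorphic Siegel modular forms of degree $n$. The Fourier coefficients of $\La(\eta)$ are periods of $\eta$ over special cycles.

For $q=1$, Funke and Millson \cite{FM1} proved that $\La(\eta)$ is holomorphic for every closed form $\eta$ on the Borel-Serre compactification $\Mb$. The positive definite Fourier coefficients then need not be periods. For Riemann surfaces they showed that each cohomology class has a representative for which they are, and they expected this to extend to $SO(p,1)$. For $q\geq2$ they left open when $\La(\eta)$ is holomorphic; Funke \cite{Funke} had shown that this can fail for $q=2$.

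They later proved that the theta kernel extends to $\Mb$ in every signature \cite{FM2}, and they obtained holomorphic lifts by adding boundary corrections for modular curves with coefficients \cite{FM3} and for Hilbert modular surfaces \cite{FM4}. The case $p=1$ is recorded in \cite[Remark 5.2]{BF}. For $q=2$, Garc\'ia \cite{Garcia} integrates the kernel over non-compact curves, and Bruinier and Zuffetti \cite{BZ} describe its class in $L^2$-cohomology for $n<(p+2)/4$. See \cite{GT} for corrections on toroidal compactifications.

In this paper we treat the uncorrected theta integral for all signatures, all $\Q$-ranks and all $n$. Under a harmonicity condition at the boundary we determine exactly the triples $(p,q,n)$ for which it is holomorphic, and we identify its positive definite Fourier coefficients.

\vspace{.5cm}

To state the results, let $V$ be an isotropic rational quadratic space of signature $(p,q)$ and dimension $m\geq3$, and let $1\leq n\leq p$. We fix a coset $\mathcal L$ of a lattice in $V^n$ and a neat arithmetic group $\G\subset SO_0(V(\R))$ preserving it. We write $D$ for the symmetric space and $M=\G\back D$. The Kudla-Millson theta series $\theta(\tau)$, $\tau\in\h_n$, is a non-holomorphic Siegel modular form of weight $m/2$ with values in the closed $nq$-forms on $M$. For a $(p-n)q$-form $\eta$ on $\Mb$ put
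\begin{equation}
\La(\eta)(\tau)=\int_M\eta\wedge\theta(\tau)=\sum_\beta a_\beta(\eta,v)\,e^{2\pi i\tr(\beta\tau)},\qquad \tau=u+iv.
\end{equation}
For $\beta>0$ we denote by $C_\beta$ the composite special cycle.

\begin{theorem}\label{THA}\hfill

Let $\eta$ be a closed form on $\Mb$ such that $d^*\eta$ is rapidly decreasing. Unless $q=2$ and $p\leq2n$, the lift $\La(\eta)$ is a holomorphic Siegel modular form of weight $m/2$, and
\[
a_\beta(\eta)=\int_{C_\beta}\eta\qquad\text{for all }\beta>0.
\]
If $q\geq3$ or $m>2n+2$, the same holds for every form $\eta$ on $\Mb$ with $\Delta\eta=0$, closed or not.
\end{theorem}

Here $\eta$ itself need not decay. Neither the exception nor the condition on $d^*\eta$ can be removed.

\begin{theorem}\label{THB}\hfill
\begin{itemize}
\item[(i)] If $q=2$ and $p\leq2n$, there are $V,\mathcal L,\G$ and a closed and coclosed form on $\Mb$ whose lift is not holomorphic.
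\item[(ii)] If $q\geq2$ and $n<p$, then for every $V$ there are $\mathcal L,\G$ and an exact form on $\Mb$ whose lift is not holomorphic.
\end{itemize}
\end{theorem}

For $n=p$ a closed form $\eta$ is constant. Hence we obtain the exact range of validity of the theorem of Funke and Millson.

\begin{corollary}
Fix $(p,q,n)$. The lift of every closed form on $\Mb$ is holomorphic, for all $V,\mathcal L,\G$, if and only if $q=1$, or $n=p$ and $q\neq2$.
\end{corollary}

\vspace{.5cm}

The proof in \cite{FM1} applies Stokes' theorem to the identity $\bar\partial\theta=d\,\Xi$, where $\Xi$ is rapidly decreasing if $q=1$. For $q\geq2$ there are boundary terms, and we work on the symplectic group instead. We show that $\La(\eta)$ is a harmonic automorphic form of logarithmic growth. Such a form can fail to be holomorphic only if a cusp form of degree $n_0$ with
\[
m-n-n_0-1\in\{0,1,2\}
\]
occurs in its leading term at a cusp (Theorem \ref{Liouville}). For $q\geq3$ no such cusp form occurs (Proposition \ref{vanishing}). The bound $m>n+n_0+3$ is the one found by Weissauer \cite{Weissauer} for the holomorphy of Klingen Eisenstein series of level one, and our use of Maass operators and positivity is inspired by his work.

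The assertion on Fourier coefficients holds in greater generality. We call a form on $\Mb$ \emph{regular} if along each boundary face it is invariant to infinite order under the unipotent radical. The forms in Theorem \ref{THA} are regular.

\begin{theorem}\label{THC}\hfill

Let $p,q,n$ be arbitrary, $\eta$ regular and $\beta>0$. Then the period of $\eta$ over $C_\beta$ converges absolutely, and
\[
\lim_{y\to\infty}a_\beta(\eta,y1_n)=\int_{C_\beta}\eta.
\]
\end{theorem}

In $\Q$-rank one our results apply to the full cohomology.

\begin{theorem}\label{THD}\hfill

Assume that $V$ has Witt index one. Unless $q=2$ and $p\leq2n$, every class in $H^{(p-n)q}(M,\C)$ contains a form $\eta$ on $\Mb$ for which $\La(\eta)$ is holomorphic and $a_\beta(\eta)=\int_{C_\beta}\eta$ for all $\beta>0$.
\end{theorem}

For $q=1$ the singular coefficients are given in \cite{FM1}. Thus Theorem 1.5 of that paper holds for all $p$ and $n$, residual classes included.

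Two questions remain open here. In higher $\Q$-rank we do not prove that every class has a representative as in Theorem \ref{THA}. For $q\geq2$ we do not give a geometric formula for the singular coefficients.

\section{Preliminaries}

Put $k=m/2$ and $G=SO_0(V(\R))$, and let $r\geq1$ be the Witt index of $V$. Choose rational vectors $u_1,\dots,u_r$ and $u_1',\dots,u_r'$ spanning totally isotropic subspaces, with $(u_i,u_j')=\delta_{ij}$. Let $V_0$ be their orthogonal complement. We put $E_\ell=\operatorname{span}(u_1,\dots,u_\ell)$ and $W_\ell=E_\ell^\perp/E_\ell$, and write $D_\ell$ for the symmetric space of $W_\ell$. The unipotent radical of the stabilizer of $E_\ell$ is $N_\ell$. For $I\subset\{1,\dots,r\}$ put $N_I=\prod_{\ell\in I}N_\ell$, and let $N=N_{\{1,\dots,r\}}$.

We extend $e_i=(u_i+u_i')/\sqrt2$ and $f_i=(u_i-u_i')/\sqrt2$ by vectors of $V_0(\R)$ to an orthogonal basis with $(e_\alpha,e_\alpha)=1$ for $\alpha\leq p$ and $(f_\mu,f_\mu)=-1$ for $\mu\leq q$. The span $Z_0$ of the $f_\mu$ is the base point of $D=G/K$, and $\mathfrak g=\mathfrak k+\mathfrak p$ is the Cartan decomposition. Every point of $D$ is uniquely $gZ_0$ with
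\[
g=\nu\,a(t)\,g_0 .
\]
Here $\nu\in N$, the element $a(t)$ multiplies $u_i$ by $t_i$ and $u_i'$ by $t_i^{-1}$, and $g_0$ lies in a fixed Iwasawa solvable subgroup of $SO(V_0(\R))$. We set
\[
t_i=1\quad(i>r),\qquad s_i=t_{i+1}/t_i\quad(i\leq r).
\]
A Siegel set $\Sg$ is defined by bounding $\nu$, $g_0$ and the $s_i$. Finitely many translates of some $\Sg$ under $O(V)(\Q)$ cover $M$.

The compactification $\Mb$ is obtained by allowing $s_i=0$, see \cite{BS}. If $p=q=r$, these coordinates describe the big Borel-Serre compactification of \cite{FM2}, which we then take as $\Mb$. It maps smoothly onto the usual one, so this only enlarges the class of forms.

A form on $\Mb$ is smooth up to the boundary. It is \emph{flat} along a face if it vanishes there to infinite order, and \emph{rapidly decreasing} if it is flat along all faces. The word \emph{bounded} refers to the coefficients in the coordinates $(\nu,s,g_0)$. A point at which $s_i=0$ exactly for $i\in J$ has arbitrarily small neighborhoods of its $N_J$-orbit which are products of $(\G\cap N_J)\back N_J$ with a box in the other coordinates. We call these \emph{charts of type $J$}.

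The forms $\omega_{\alpha\mu}=(g^{-1}dg\,f_\mu,e_\alpha)$ correspond to the standard basis of $\mathfrak p^*\simeq\R^p\otimes\R^q$. The root space decomposition gives
\begin{equation}\label{coframe}
\omega_{\mu\mu}=\frac{dt_\mu}{t_\mu}\quad(\mu\leq r),\qquad
\omega_{\alpha\mu}=\frac{t_{\max(\alpha,\mu)}}{t_{\min(\alpha,\mu)}}\cdot(\text{a smooth form on }\Mb)\quad\text{otherwise}.
\end{equation}
If $r\geq2$, then moreover
\begin{equation}\label{center}
t_1t_2(\omega_{12}-\omega_{21})\quad\text{is smooth on }\Mb,
\end{equation}
and this form is nonzero on the center of $N_2$.

\vspace{.5cm}

For $X=(x_1,\dots,x_n)\in V(\R)^n$ put $x_{\alpha c}=(x_c,e_\alpha)$ and $z_{\alpha c}=x_{\alpha c}-\frac1{2\pi}\partial/\partial x_{\alpha c}$. With $\varphi_0$ the Gaussian of the majorant at $Z_0$, the Schwartz form of \cite{KMI} is
\begin{equation}\label{phi}
\varphi_n=2^{-nq/2}\bigwedge_{c=1}^n\bigwedge_{\mu=1}^q\Big(\sum_{\alpha=1}^pz_{\alpha c}\,\omega_{\alpha\mu}\Big)\varphi_0 .
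\end{equation}
For a $\G$-invariant Schwartz function $\phi$ on $V(\mathbb A_f)^n$ we put
\[
\theta(\tau)=\theta_n(\tau)=\sum_{X\in V^n}\phi(X)\,e^{\pi i\tr(u(X,X))}\varphi_n(g^{-1}Xv^{1/2}).
\]
The series of the introduction belongs to the characteristic function of $\mathcal L$. Translation by a rational element of either group only changes $\phi$. So it suffices to prove estimates on the standard Siegel sets, for all $\phi$.

For $\frac12(X,X)=\beta>0$ let $D_X=\{Z\in D:Z\perp X\}$, oriented as in \cite{KM90}. The cycle $C_\beta$ is the quotient by $\G$ of $\sum\phi(X)D_X$.

We write $\mathfrak g'=\mathfrak k'+\mathfrak p^++\mathfrak p^-$ for the complex Lie algebra of $Sp(n,\R)$, and $p^\pm_{cc'}$ for the usual basis of $\mathfrak p^\pm$. On functions $P(z)\varphi_0$ with $P$ a polynomial, $p^+_{cc'}$ acts as a constant multiple of $\sum_\alpha z_{\alpha c}z_{\alpha c'}$.

On forms of weight $k$ let $\Box=2\bar\partial^*\bar\partial$, for the metric $\tr(v^{-1}d\tau\,v^{-1}d\bar\tau)$. Up to a factor this is the Casimir operator, shifted so as to annihilate holomorphic forms. By Kuga's lemma, $\Delta$ is a multiple of the Casimir element in $\mathcal Z=U(\mathfrak g)^{O(V)}$. By \cite{Howe}, the algebra $\mathcal Z$ and the center $\mathcal Z'$ of $U(\mathfrak g')$ have the same image in the Weil representation, and the Casimir elements correspond up to scaling and an additive constant. Evaluation at $X=0$ shows that $\Delta$ corresponds to a nonzero multiple of $\Box$.

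\section{Differential Forms on the Borel-Serre Compactification}

\begin{definition}
A form $\eta$ on $\Mb$ is \emph{regular} if, at every face $s_\ell=0$ and for all $\nu\in N_\ell$, the form $\nu^*\eta-\eta$ is flat along that face. It is \emph{admissible} if $\Delta\eta=d\alpha$ with $\alpha$ rapidly decreasing.
\end{definition}

Both kinds of forms in Theorem \ref{THA} are admissible.

On a chart of type $J$ let $\Pi_\ell$, $\ell\in J$, be the average over $(\G\cap N_\ell)\back N_\ell$. These operators commute and preserve flatness. A regular form supported in the chart is the sum over $I\subset J$ of the \emph{pieces}
\begin{equation}\label{pieces}
\eta_I=\prod_{i\in I}\Pi_i\prod_{j\in J\setminus I}(1-\Pi_j)\,\eta .
\end{equation}
The piece $\eta_I$ is $N_I$-invariant and flat along the faces $s_j=0$, $j\notin I$. Every cover by charts has a subordinate partition of unity by regular functions: take $N_J$-invariant bump functions and divide by their sum. So every regular form is a finite sum of pieces.

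We view forms as $K$-equivariant functions $\G\back G\to\bigwedge\mathfrak p^*$. In this way $\mathcal Z$ acts on them, commuting with $d$.

\begin{lemma}\label{approx}
Let $\eta$ be regular and $\zeta\in\mathcal Z$. Then $\zeta\eta$ is regular. There are compactly supported forms $\eta_T$ such that $\eta_T\to\eta$ and $\zeta\eta_T\to\zeta\eta$ pointwise and boundedly.
\end{lemma}

\begin{proof}
We may assume $\eta=\eta_I$. Let $L_I=A_IM_I$ be the Levi group of type $I$. On left $N_I$-invariant functions, restricted to $L_I$, the element $\zeta$ acts through its Harish-Chandra projection to $U(\mathfrak l_I)$. By the Iwasawa decomposition this is a polynomial in two kinds of operators. The first are left invariant vector fields of the solvable subgroup of $L_I$. They are combinations of the $s_i\partial/\partial s_i$ and the remaining coordinate fields, with coefficients that are smooth except for poles along $s_j=0$, $j\notin I$. The second are the constant matrices by which $\mathfrak k\cap\mathfrak l_I$ acts on $\bigwedge\mathfrak p^*$.

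These matrices preserve the decomposition
\[
\mathfrak p^*\simeq\mathfrak a_I^*\oplus(\mathfrak m_I\cap\mathfrak p)^*\oplus\bigoplus_\gamma\mathfrak n_{I,\gamma}^*,
\]
where $\gamma=(\gamma_i)_{i\in I}$ runs through the roots of $A_I$ in $N_I$, and they annihilate $\mathfrak a_I^*$. A basis of $\mathfrak a_I^*$ is given by $d\log\tilde s_i$, $i\in I$, where $\tilde s_i$ is $s_i$ times a product of powers of the $s_j$, $j\notin I$. Multiply $d\log\tilde s_i$ by $s_i$, and $\mathfrak n^*_{I,\gamma}$ by $\prod s_i^{-\gamma_i}$. The result is a frame of $T^*\Mb$, up to a change of basis with poles along $s_j=0$, $j\notin I$. The rescaling commutes with our matrices, and its factors are eigenfunctions of our vector fields.

Hence, in the coordinates of $\Mb$, the operator $\zeta$ is a polynomial in the $s_i\partial/\partial s_i$ and the remaining coordinate fields, with poles only along the faces on which $\eta_I$ is flat. This proves the first claim. For the second take $\eta_T=\eta_I\prod_{i\in J}\chi(Ts_i)$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$.
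\end{proof}

\begin{lemma}\label{finite}
Admissible forms are regular, and $\mathcal Z$ preserves them. For every $b$, those vanishing to order $b$ along the boundary have finite codimension among all admissible forms.
\end{lemma}

\begin{proof}
An admissible form $\eta$ has moderate growth. Interior elliptic estimates on $D$ show that it has uniform moderate growth. So it is approximated by its constant terms up to a rapidly decreasing error \cite[I.2]{MW}. This says that $(1-\Pi_\ell)\eta$ is flat along the interior of the face $s_\ell=0$, hence along the whole face. Thus $\eta$ is regular, and $\zeta\eta$ is admissible by Lemma \ref{approx}.

Along a face of type $I\neq\emptyset$ we expand the function $\eta$ in a Taylor series $\sum_e\tilde s^{\,e}\eta_{I,e}$, where $e\in\Z^I$ is bounded below. By regularity each $\eta_{I,e}$ is $N_I$-invariant. It is thus a section of a homogeneous bundle on an arithmetic quotient attached to $M_I$. Since $\Delta\eta$ is flat, it is a Casimir eigenfunction with an eigenvalue depending only on $I$ and $e$.

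Choose $b_1,b_2,\dots,b_r$, with $b_1$ large in terms of $b$ and each $b_{i+1}$ large in terms of $b_i$. Consider the finitely many coefficients with all $e_i\leq b_{|I|}$. If they vanish on the faces of codimension $i+1$, then those on the faces of codimension $i$ vanish to high order at the boundary of their faces, so they are square integrable. By Borel and Garland \cite{BG}, the square integrable sections with a given Casimir eigenvalue form a finite dimensional space. (If $M_I$ has a factor $SO_0(1,1)$ split over $\Q$, this space is zero by Fourier transformation.) By descending induction on $i$, finitely many linear conditions force all these coefficients to vanish. Then $\eta$ vanishes to order $b$.
\end{proof}

\section{The Growth of $\theta(\tau)$}

Let $\tau$ lie in a Siegel set of $\h_n$. Then $u$ is bounded and $v=Bw^2\,{}^tB$, where $B$ is a bounded lower unipotent matrix, $w=\diag(\sqrt{v_c})$, and $1\ll v_1\ll\dots\ll v_n$. For a monomial $P$ in the $z_{\alpha c}$ put
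\[
\Theta_P(\tau,g)=\sum_X\phi(X)\,e^{\pi i\tr(u(X,X))}(P\varphi_0)(g^{-1}XBw).
\]
By (\ref{phi}), $\theta(\tau)$ is a linear combination of the \emph{terms}
\begin{equation}\label{term}
\Theta_P\bigwedge_{c,\mu}\omega_{\alpha(c,\mu),\mu},\qquad P=\prod_{c,\mu}z_{\alpha(c,\mu),c}.
\end{equation}
Let $X_{ic}$ and $X'_{ic}$ be the coefficients of $u_i$ and $u'_i$ in $x_c$. Nonconstant Hermite polynomials are orthogonal to $1$. Therefore
\begin{equation}\label{Hermite}
\int_\R(P\varphi_0)\big|_{X'_{\alpha c}=0}\;dX_{\alpha c}=0\qquad\text{if $\alpha\leq r$ and $z_{\alpha c}$ divides $P$.}
\end{equation}

Define $\Theta_P^{(\ell)}$ and $\theta^{(\ell)}$ by restricting $X$ to $(E_\ell^\perp)^n$ and replacing the sum over each coset of $E_\ell^n$ by the adelic integral. Then $\Theta_P^{(\ell)}$ is $(t_1\cdots t_\ell)^n$ times a theta series for $W_\ell$. By (\ref{Hermite}) it vanishes unless all indices $\alpha$ in $P$ exceed $\ell$. The next proposition is essentially contained in \cite{FM2}. We include the argument because we need its form.

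\begin{proposition}\label{extension}
The form $\theta(\tau)$ is regular, and so is its Petersson product with a cusp form. Its restriction to the face $s_\ell=0$ is $\theta^{(\ell)}$. The form $\theta^{(\ell)}$ is a pullback under the projection
\[
\pi_\ell:D\simeq N_\ell\times GL_\ell(\R)/O(\ell)\times D_\ell\longrightarrow\operatorname{Hom}(W_\ell,E_\ell)(\R)\times D_\ell .
\]
\end{proposition}

\begin{proof}
Put $\Theta_P^{(r+1)}=0$. Then
\begin{equation}\label{telescope}
\Theta_P=\sum_{\ell=0}^r\big(\Theta_P^{(\ell)}-\Theta_P^{(\ell+1)}\big)=\sum_{\ell=0}^r(t_1\cdots t_\ell)^nR_\ell
\end{equation}
with functions $R_\ell$ on $D_\ell$. For $\ell<r$, Poisson summation shows that $R_\ell$ and its derivatives are $O(t_{\ell+1}^{-b})$ for all $b$, with constants polynomial in $v$. If $R_\ell\neq0$ for the term (\ref{term}), then all $\alpha(c,\mu)>\ell$. By (\ref{coframe}) the form $(t_1\cdots t_\ell)^n\bigwedge\omega_{\alpha(c,\mu),\mu}$ then has poles only along $s_{\ell+1}\cdots s_r=0$. So the $\ell$-th summand gives a smooth form which is flat along $s_i=0$ for $i>\ell$ and $N_i$-invariant for $i\leq\ell$. This proves the first two assertions.

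For the last one, let $l\in GL_\ell^+(\R)$ be the component of $g$ acting on $E_\ell$. The integral over $E_\ell^n$ contributes $(\det l)^n$. For $\alpha>\ell$ the vector $(\omega_{\alpha\mu})_{\mu\leq\ell}$ is $l^{-1}$ applied to a pullback under $\pi_\ell$. So each of the $n$ factors $\bigwedge_{\mu\leq\ell}\sum_{\alpha>\ell}z_{\alpha c}\omega_{\alpha\mu}$ contributes $(\det l)^{-1}$, and the dependence on $l$ cancels.
\end{proof}

\vspace{.5cm}

We need an estimate which is uniform in both variables. Put
\[
\rho_{\alpha c}=t_\alpha/\sqrt{v_c},\qquad\langle x\rangle=\max(1,x).
\]
The map $X\mapsto a(t)^{-1}Xw$ multiplies $X_{ic}$, $X'_{ic}$ and the $V_0$-component of $x_c$ by $\rho_{ic}^{-1}$, $t_i\sqrt{v_c}$ and $\sqrt{v_c}$ respectively. We call these numbers the \emph{scales} of the coordinates.

\begin{lemma}\label{uniform}
There is $\eps>0$ such that, for $\tau$ and $g$ in fixed Siegel sets,
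\[
\Theta_P(\tau,g)\ll\prod_{i\leq r,\;c\leq n}\langle\rho_{ic}\rangle\prod_{z_{\alpha c}\mid P}e^{-\eps\rho_{\alpha c}^2}.
\]
Fix a set of coordinates whose scales are all at least $R\geq1$. The subsum over the $X$ for which one of these coordinates is nonzero satisfies the same bound with an additional factor $e^{-\eps R^2}$.
\end{lemma}

\begin{proof}
We have $\Theta_P=\sum\phi(X)\Phi(a(t)^{-1}Xw)$, where
\[
\Phi(X)=e^{\pi i\tr(u'(X,X))}(P\varphi_0)(g_0^{-1}\nu'^{-1}XB')
\]
and $\nu'=a(t)^{-1}\nu a(t)$, $B'=w^{-1}Bw$, $u'=w^{-1}uw^{-1}$ are bounded. So $\Phi$ and its partial Fourier transforms are bounded by a fixed Gaussian.

Apply Poisson summation to the $X_{ic}$ with $\rho_{ic}>1$. This produces the factor $\prod\langle\rho_{ic}\rangle$, and the dual variable $\xi_{ic}$ has scale $\rho_{ic}$. What remains is a sum with bounded coefficients over one of finitely many lattices, in which all scales are bounded below. It is $O(1)$. The part in which some variable of scale $\gg R$ is nonzero is $O(e^{-\eps R^2})$.

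Now let $z_{\alpha c}$ divide $P$, and let $\rho_{\alpha c}$ be large, so that $\alpha\leq r$. The variables $\xi_{ic'}$ with $i\leq\alpha$, $c'\leq c$, and the variables $X'_{ic'}$ with $i\leq\alpha$, $c'\leq n$, have scales $\gg\rho_{\alpha c}$. We claim that the summands in which they all vanish are zero. These summands are integrals of
\[
\int_{\mathcal E}\Phi(X+e)\,de,\qquad X\in E_\alpha^\perp(\R)^n,\quad\mathcal E=E_\alpha(\R)^c\oplus0 .
\]
The matrices $g_0$, $\nu'$, $B'$ preserve $\mathcal E$ and $E_\alpha^\perp(\R)^n$, and the phase does not depend on $e$. So the claim follows from (\ref{Hermite}). Each of the asserted exponential factors therefore holds separately. Taking their geometric mean finishes the proof.
\end{proof}

Fix a parameter $T\geq2$. We say that a form on a subset of $\Sg$ has \emph{size} $O(\kappa)$ if it is a finite sum of forms
\[
\kappa\prod_{\mu\in S}\langle t_\mu/T\rangle^{-1}\bigwedge_{\mu\in S}\frac{dt_\mu}{t_\mu}\wedge(\text{a uniformly bounded form}),\qquad S\subset\{1,\dots,r\}.
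\]
Sizes multiply under the wedge product. If $\psi$ has size $O(\kappa)$ and $\eta$ is bounded, then
\begin{equation}\label{mass}
\int|\eta\wedge\psi|\ll\kappa\,(\log T)^r .
\end{equation}
Indeed, a nonzero summand of top degree contains $\bigwedge_{S}dt_\mu/t_\mu\wedge\bigwedge_{S'}ds_i$, where these $t_\mu$ and $s_i$ are coordinates on the split torus. The $s_i$ are bounded and the $t_\mu$ are bounded below.

\begin{proposition}\label{loggrowth}
For $T\geq\sqrt{v_n}$, each term (\ref{term}) has size $O(1)$. In particular, if $\eta$ is bounded, then $\La(\eta)(\tau)\ll\log(2+v_n)^r$ on Siegel sets.
\end{proposition}

\begin{proof}
Write $\alpha=\alpha(c,\mu)$. By (\ref{coframe}) and Lemma \ref{uniform}, with a smaller $\eps$, the pair $(c,\mu)$ contributes a factor
\begin{equation}\label{factor}
\langle\rho_{\mu c}\rangle\,\frac{t_{\max(\alpha,\mu)}}{t_{\min(\alpha,\mu)}}\,e^{-\eps\rho_{\alpha c}^2}
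\ll\langle\rho_{\alpha c}\rangle e^{-\eps\rho_{\alpha c}^2}\ll\langle t_\alpha/T\rangle^{-1}.
\end{equation}
It multiplies $dt_\mu/t_\mu$ if $\alpha=\mu\leq r$, and a bounded form otherwise.
\end{proof}

\vspace{.5cm}

We next restrict the cusp forms that can occur in the leading terms of $\La(\eta)$. A cusp form of degree $0$ is a constant.

\begin{proposition}\label{vanishing}
Let $q\geq2$, let $\eta$ be bounded, and let $h$ be a holomorphic cusp form of weight $k$ and degree $n_0=n-j<n$. Assume that $n_0>p-n$, or that $n_0=p-n$ and $q$ is odd. Let $Y$ be a diagonal matrix of size $j$ with increasing entries in $[y,y^2]$. Then the Petersson product in $\tau'\in\h_{n_0}$ satisfies
\[
\big(\La(\eta)(\diag(\tau',iY)),\,h\big)\longrightarrow0\qquad\text{as }y\to\infty.
\]
\end{proposition}

\begin{proof}
We may assume that $\phi$ is a tensor product. We then have to estimate the integral over $\Sg$ of $|\eta\wedge\theta(h)\wedge\theta_j(iY)|$, where $\theta(h)=(\theta_{n_0},h)$. Since $h$ is rapidly decreasing, Lemma \ref{uniform} and (\ref{factor}) hold for $\theta(h)$ with $v_c=1$ and with arbitrary negative powers in place of the Gaussians. We take $T=y$ and $\delta=1/(4r)$. We call a form \emph{negligible} if it is a sum of multiples of monomials in the $\omega_{\alpha\mu}$, each of size $O(y^{-\delta})$. By (\ref{mass}) it suffices to show that $\theta(h)\wedge\theta_j(iY)$ is negligible.

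Let $\Sg_\ell$ be the part of $\Sg$ on which $\ell$ is the largest index with $s_\ell<y^{-\delta}$; take $\ell=0$ if there is none. On $\Sg_\ell$ we have
\[
t_\alpha\gg y^\delta\quad(\alpha\leq\ell),\qquad t_\alpha\leq y^{1/4}\quad(\alpha>\ell).
\]
Let $K_\ell=SO(p-\ell)\subset K$ act on $e_{\ell+1},\dots,e_p$.

By Lemma \ref{uniform}, the $X\notin E_\ell^j$ make a negligible contribution to $\theta_j(iY)$. For $X\in E_\ell^j$ the group $K_\ell$ fixes $g^{-1}X$. So the sum $\theta''$ over these $X$ takes values in $(\bigwedge\mathfrak p^*)^{K_\ell}$.

In $\theta(h)$ the terms involving an index $\alpha\leq\ell$ are negligible. The others come from the $K_\ell$-invariant tensor $\bigwedge_{c,\mu}\sum_{\alpha>\ell}z_{\alpha c}\omega_{\alpha\mu}$. We write it, equivariantly for $K_\ell$ and $GL_{n_0}$, as
\[
H+\sum_{c,c'}\Big(\sum_{\alpha>\ell}z_{\alpha c}z_{\alpha c'}\Big)P_{cc'},
\]
where $H$ is pluriharmonic in the variables $z_{\alpha c}$, $\alpha>\ell$. If we let $\alpha$ run from $1$ to $p$ in the bracket, the second summand lies in the image of $\mathfrak p^+$, and its theta series is orthogonal to $h$. Each monomial added in this way contains some $z_{\alpha c}$ with $\alpha\leq\ell$, while its factors $\omega_{\alpha'\mu}$ have $\alpha'>\ell$. By Lemma \ref{uniform} it has size $O(y^{n_0q/4}t_\ell^{-b})$ for all $b$, so it is negligible. Hence we may replace $\theta(h)$ by the form $\theta'$ coming from $H$.

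By \cite{KV}, the pluriharmonic polynomials with $P(zA)=(\det A)^qP(z)$, $q\geq2$, vanish if $2n_0>p-\ell$. Otherwise their highest weights under $K_\ell$ have $n_0$ entries $\pm q$ and all other entries $0$. As $\theta''$ is invariant, $\theta'\wedge\theta''$ lies in the isotypic components with such highest weights of
\[
{\bigwedge}^{nq}\mathfrak p^*_\C=\bigoplus_d{\bigwedge}^{d}(\C^{p-\ell}\otimes\C^q)\otimes{\bigwedge}^{nq-d}(\C^\ell\otimes\C^q).
\]
The first factor is isomorphic to $\bigwedge^{q(p-\ell)-d}(\C^{p-\ell}\otimes\C^q)$. So the absolute values of the entries of each of its weights add up to at most $q(p-\ell)-d$. A nonzero component therefore has
\[
d\leq q(p-\ell-n_0)\qquad\text{and}\qquad nq-d\leq q\ell .
\]
If $n_0>p-n$, this is impossible, and we are done.

Let $n_0=p-n$ and $q$ be odd. For $\ell=0$, the form $\theta''$ is a multiple of $\varphi_j(0)$, which vanishes by parity. For $\ell\geq1$ we must have $nq-d=q\ell$. So we only need to estimate those terms (\ref{term}) of $\theta(h)\wedge\theta_j(iY)$ which contain every $\omega_{\alpha\mu}$ with $\alpha\leq\ell$. If $\ell<q$, the factor $\omega_{1q}$ improves (\ref{factor}) by $t_q/t_1\ll y^{-\delta}$, because $\rho_{qc}\ll\rho_{1c}$. If $\ell=q$, then $\omega_{12}\wedge\omega_{21}=O(t_1^{-2})$ by (\ref{center}), which improves on (\ref{coframe}) by $t_2^{-2}\ll y^{-\delta}$. So these terms are negligible too.
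\end{proof}

\section{Harmonic Siegel Modular Forms}

In this section $k\in\frac12\Z$, and $f$ is a function on $\h_n$ of weight $k$ for a congruence subgroup. It is \emph{automorphic} if it is $\mathcal Z'$-finite and of moderate growth.

\begin{theorem}\label{Liouville}
Let $f$ be automorphic with $\Box f=0$. Assume that $f|\gamma=O(v_n^\eps)$ on Siegel sets for all rational $\gamma$ and all $\eps>0$. If $f$ is not holomorphic, there is $n_0=n-j<n$ with
\[
2k-n-n_0-1\in\{0,1,2\}
\]
and the following property. For some $\gamma$, some holomorphic cusp form $h$ of weight $k$ and degree $n_0$, and some $1=c_1<\dots<c_j\leq2$, the product
\[
\big((f|\gamma)(\diag(\tau',iy^{c_1},\dots,iy^{c_j})),\,h\big)
\]
does not tend to $0$ as $y\to\infty$.
\end{theorem}

We regard $f$ as a form on the adelic metaplectic group, so a constant term comprises the constant terms at all cusps of the given type. We use the following facts from \cite[I.4, III.3]{MW}.
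\begin{itemize}
\item[(A)] An automorphic form is square integrable if and only if its normalized exponents along all maximal parabolic subgroups have negative real part. Its derivatives are then square integrable.
\item[(B)] The space of automorphic forms is the direct sum of the subspaces with given cuspidal support, compatibly with derivatives and constant terms. A nonzero form has a nonzero constant term along some parabolic subgroup associated with its support.
\end{itemize}

A standard parabolic subgroup $P$ is given by $n_0<n_1<\dots<n_l=n$. Put $d_a=n_a-n_{a-1}$. The constant term $f_P$ is a function of $\tau'\in\h_{n_0}$ and of the diagonal blocks $y_a$, of size $d_a$, in the Jacobi decomposition of $v$. Let $x_a=\log\det y_a$, and let $Y_P$ be the arithmetic quotient of the slice $x=0$. We have a finite sum
\[
f_P=\sum_{\kappa\in\C^l}e^{\kappa\cdot x}f_{P,\kappa},
\]
where $f_{P,\kappa}$ is a polynomial in $x$ whose coefficients are automorphic forms on $Y_P$.

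On functions invariant under the unipotent radical, the Petersson measure is that of $Y_P$ times $e^{\sigma\cdot x}dx$, where
\[
\sigma_a=k-\tfrac12(n_{a-1}+n_a+1).
\]
So the normalized exponent is $\lambda=2\kappa+\sigma$. We call it \emph{dominant} if $0\leq\re\lambda_1\leq\dots\leq\re\lambda_l$. Let $d'$ be the differential in the variables $y_a$ along the slice, and put $\nabla=(\sqrt2\,\bar\partial_{\tau'},d')$. Then
\begin{equation}\label{Dirichlet}
2|\bar\partial f_P|^2=|\nabla f_P|^2+\sum_ad_a|\partial_{x_a}f_P|^2,
\end{equation}
and consequently
\begin{equation}\label{Box}
\Box f_P=\nabla^*\nabla f_P-\sum_ad_a\big(\partial_{x_a}^2+\sigma_a\partial_{x_a}\big)f_P .
\end{equation}
The growth hypothesis implies that all exponents of $f$ satisfy
\begin{equation}\label{growth}
\re\kappa\cdot x\leq0\qquad\text{whenever}\quad0\leq x_1/d_1\leq\dots\leq x_l/d_l .
\end{equation}

The next lemma holds for any semisimple group. The argument goes back to Langlands and underlies the filtration of Franke \cite{Franke}.

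\begin{lemma}\label{selection}
An automorphic form which is not square integrable has a dominant exponent along a proper parabolic subgroup $P$ all of whose coefficients are square integrable on $Y_P$.
\end{lemma}

\begin{proof}
Consider all pairs $(P,\lambda)$ with $\lambda$ a dominant exponent along $P$, including the whole group with $\lambda=0$. Choose one with $|\re\lambda|$ maximal, and then $P$ minimal. Suppose that a coefficient is not square integrable. By (A) there are $R\subset P$ of corank one and an exponent $\lambda'$ along $R$ with $\re\lambda'=\re\lambda+c\alpha$. Here $c\geq0$, and $\alpha\perp\mathfrak a_P^*$ is the simple root of $R$ in $P$. The minimality of $P$ gives $c>0$.

Let $\lambda''$ be the point of the closed chamber of $\mathfrak a_R^*$ nearest to $\re\lambda'$. It is the orthogonal projection of $\re\lambda'$ to the span of a face. So it is the real part of a dominant exponent along a parabolic subgroup containing $R$. It is strictly nearer than $\re\lambda$, as one sees by moving $\re\lambda$ along the fundamental weight dual to $\alpha$. By Pythagoras $|\lambda''|>|\re\lambda|$, a contradiction.
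\end{proof}

\begin{lemma}\label{leading}
Let $f$ be automorphic, with $\Box f=0$ and (\ref{growth}). Let $\lambda=2\kappa+\sigma$ be a dominant exponent along a proper $P$. Assume that a nonzero coefficient $\psi$ of top degree in $f_{P,\kappa}$ is square integrable. Then $P$ is maximal, $\kappa=0$ and $\sigma_1\geq0$. Moreover $d'\psi=0$, and $\psi$ is a holomorphic cusp form in $\tau'$.
\end{lemma}

\begin{proof}
By (\ref{Box}),
\[
\sum_ad_a(\lambda_a^2-\sigma_a^2)=4\|\nabla\psi\|^2/\|\psi\|^2=:e\geq0 .
\]
Taking $x_a=d_a\re\lambda_a$ in (\ref{growth}) gives $\sum d_a\re\lambda_a(\re\lambda_a-\sigma_a)\leq0$. Hence
\begin{align*}
\sum_ad_a(\re\lambda_a-\sigma_a)^2
&=2\sum_ad_a\re\lambda_a(\re\lambda_a-\sigma_a)-\sum_ad_a\big((\re\lambda_a)^2-\sigma_a^2\big)\\
&\leq-e-\sum_ad_a(\im\lambda_a)^2 .
\end{align*}
So $\lambda=\sigma$ and $\nabla\psi=0$. The $\sigma_a$ decrease strictly, so dominance forces $l=1$ and $\sigma_1\geq0$. In particular $k>n_0$. A noncuspidal holomorphic form of degree $n_0$ has the exponent $k-n_0>0$, so $\psi$ is cuspidal by (A).
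\end{proof}

\begin{proof}[Proof of Theorem \ref{Liouville}]
Decompose $f$ by (B). Each component is annihilated by $\Box$ and satisfies (\ref{growth}). Let $f_\chi$ be a component which is not holomorphic. It is not square integrable, since otherwise $2\|\bar\partial f_\chi\|^2=(\Box f_\chi,f_\chi)=0$.

By Lemmas \ref{selection} and \ref{leading} there is $n_0=n-j<n$ with
\[
\sigma_\chi:=k-\tfrac12(n+n_0+1)\geq0
\]
and the following properties. The support of $f_\chi$ lives on the parabolic subgroup $Q$ with Levi factor $GL_1^j\times Sp(n_0)$. It consists of a cuspidal representation containing a holomorphic form of weight $k$, and of characters with exponents
\begin{equation}\label{support}
\pm(k-n_0-a),\qquad1\leq a\leq j.
\end{equation}
Furthermore $(f_\chi)_{Q,0}\neq0$. Any form of weight $k$ with the infinitesimal character of this cuspidal representation is annihilated by $\Box$. So $(f_\chi)_Q$ is a holomorphic cusp form in $\tau'$.

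Suppose first that $\sigma_\chi\leq1$. The sum in (B) is direct, so there are $\gamma$ and $h$ with $((f|\gamma)_{Q,0},h)\neq0$. For generic $c_a$, the restriction of $((f|\gamma)_Q,h)$ to the ray $x_a=c_a\log y$ is an exponential polynomial in $\log y$ with a nonzero term of exponent $0$. It does not tend to $0$. Where $\im\tau'\ll y^{1/2}$, the function $f|\gamma$ differs from its constant term by $O(y^{-b})$ for all $b$. On the rest of a Siegel set, $h$ is exponentially small. This gives the conclusion of the theorem.

It remains to exclude $\sigma_\chi>1$. Assume this inequality, and write $f=f_\chi$ and $F=\bar\partial f\neq0$.

\medskip

\emph{Step 1. We may assume that $F$ is square integrable.}

If it is not, let $(P,2\kappa+\sigma)$ be given by Lemma \ref{selection} for $F$. By (\ref{Dirichlet}), the coefficients of $\nabla f_{P,\kappa}$ and of all $(\partial_{x_a}+\kappa_a)f_{P,\kappa}$ are square integrable. If $\kappa\neq0$, then the top coefficients of $f_{P,\kappa}$ are square integrable, contrary to Lemma \ref{leading}. So $\kappa=0$. Dominance shows that $P$ is maximal, say with Levi factor $GL_i\times Sp(n-i)$.

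Write $f_{P,0}=\sum_{b=0}^e\psi_bx^b$ with $\psi_e\neq0$. If $e\geq1$, then $\psi_e$ is square integrable. By Lemma \ref{leading} it is a cusp form in $\tau'$ with $\nabla\psi_e=0$. So $i=j$ and $\sigma=\sigma_\chi$. Now (\ref{Box}) gives $\nabla^*\nabla\psi_{e-1}=je\sigma_\chi\psi_e$. Pairing with $\psi_e$ yields $\psi_e=0$, since $\nabla\psi_{e-1}$ is square integrable. Hence $e=0$ and $\nabla^*\nabla\psi_0=0$.

The form $\psi=d'^*d'\psi_0$ is square integrable and annihilated by $\nabla^*\nabla$. So $d'\psi=0$, and $\|\psi\|^2=(d'\psi_0,d'\psi)=0$. Thus, for almost all $\tau'$, $\psi_0$ is a harmonic function with finite Dirichlet integral on a complete manifold of finite volume. Such a function is constant: for a real one, pair the Laplace equation with $\arctan\psi_0$ times cutoff functions whose gradients tend to $0$.

Therefore $\psi_0$ is a form of degree $n-i$ with $\Box\psi_0=0$, and $\bar\partial\psi_0$ is nonzero and square integrable. In particular $\psi_0$ is not cuspidal, so $i<j$. The constant function on $GL_i$ accounts for the exponents (\ref{support}) with $a>j-i$. So the support of $\psi_0$ has the form (\ref{support}) with $j-i$ in place of $j$. Replacing $n$ by $n-i$ only increases $\sigma_\chi$. The remaining steps do not use (\ref{growth}), so we may replace $f$ by $\psi_0$.

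\medskip

\emph{Step 2. The form $\Psi=\det(p^-_{cc'})_{c,c'>n_0}\,f$ is not zero.}

Let $P$ have Levi factor $GL_j\times Sp(n_0)$. Then $f_P=\sum b_i(y)h_i(\tau')$ with linearly independent holomorphic cusp forms $h_i$. By (B) we have $F_P\neq0$, so some $b_i$ is not constant. Decompose it into generalized eigenfunctions of the $GL_j(\R)$-invariant differential operators, and let $b$ be a nonconstant component. Its eigenvalues are those of a power function $\prod y_a^{\kappa_a}$ of the Jacobi coordinates. Put $\nu_a=2\kappa_a+k-n_0-a$. By (\ref{support}) and $\sigma_\chi>0$, these numbers are real and
\[
|\nu_a|\leq\nu_{\max}:=k-n_0-1 .
\]

The operator defining $\Psi$ is the Maass lowering operator of degree $j$. By \cite[\S19]{Maass} it acts on functions of $y$, up to a constant and a power of $\det y$, as the invariant operator
\[
(\det y)^{(j+1)/2}\,\det(\partial_y)\,(\det y)^{-(j-1)/2}.
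\]
By Cayley's identity \cite[VII.1]{FK}, its eigenvalue on the power function is
\[
\prod_a\Big(\kappa_a-\frac{a-1}2\Big)=2^{-j}\prod_a(\nu_a-\nu_{\max}).
\]
So it suffices to show that all $\nu_a<\nu_{\max}$.

The exponent $\kappa$ of $b$ in $x=\log\det y$ is not zero. Otherwise $db\neq0$ would give $F$ the positive normalized exponent $\sigma_\chi$, contrary to (A). Hence $b$ and $\partial_xb$ have the same exponents along all parabolic subgroups of $GL_j$, and these are exponents of $F$.

By Lemma \ref{selection} for $SL_j$, there is a parabolic subgroup of $GL_j$, possibly $GL_j$ itself, along which $b$ has a normalized exponent $\lambda_1\leq\dots\leq\lambda_l$ with square integrable coefficients. By (A) for $F$ we have $\lambda_l<0$, so all $\lambda_a<0$. The numbers $\nu_1,\dots,\nu_j$ are distributed among the blocks. A real infinitesimal character of a unitary representation of $SL_d(\R)$ is stable under change of sign. So the numbers in block $a$ are symmetric about $\lambda_a$. Each of them is therefore at most $2\lambda_a+\nu_{\max}<\nu_{\max}$.

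\medskip

\emph{Step 3. The contradiction.}

As a derivative of $F$, the form $\Psi$ is square integrable. It lies in the $\mathfrak k'$-type with highest weight $\mu=(k,\dots,k,k-2,\dots,k-2)$, where $k-2$ occurs $j$ times. It has the same Casimir eigenvalue as $f$. Expressing the Casimir operator through $\mathfrak k'$ and $\mathfrak p^+\mathfrak p^-$, as in the proof of Parthasarathy's inequality, we find that $\|\mathfrak p^-\Psi\|^2/\|\Psi\|^2$ is a positive multiple of
\[
\sum_{i=1}^n\big((\mu_i-i)^2-(k-i)^2\big)=4j(1-\sigma_\chi).
\]
This is negative, which is absurd.
\end{proof}

\section{The Holomorphy of the Lift}

\begin{theorem}\label{holomorph}
Let $\eta$ be admissible. If $q\geq3$ or $m>2n+2$, then $\La(\eta)$ is a holomorphic Siegel modular form of weight $m/2$.
\end{theorem}

\begin{proof}
Let $\zeta'\in\mathcal Z'$. By Howe's theorem and integration by parts there is $\zeta\in\mathcal Z$ with
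\begin{equation}\label{transfer}
\zeta'\La(\eta)=\La(\zeta\eta)
\end{equation}
for all compactly supported $\eta$. By Lemma \ref{approx}, Proposition \ref{loggrowth} and dominated convergence, (\ref{transfer}) holds for all regular $\eta$, in the sense of distributions. For admissible $\eta$ it follows that $\Box\La(\eta)$ is a multiple of $\La(d\alpha)$. This vanishes because $\theta$ is closed and $\alpha$ is rapidly decreasing. In particular $\La(\eta)$ is smooth.

Suppose that an admissible $\eta$ vanishes to a sufficiently high order $b$ along the boundary. Then $\Delta d\eta=0$, and two integrations by parts give $d\eta=0$. By \cite{KM90} we have $\bar\partial\theta=d\,\Xi$ with $\Xi$ of moderate growth. So Stokes' theorem shows that $\La(\eta)$ is holomorphic. It is holomorphic at the cusps by Proposition \ref{loggrowth}.

By Lemma \ref{finite}, the lifts of all admissible forms therefore span a finite dimensional space. By (\ref{transfer}) this space is stable under $\mathcal Z'$. Hence $\La(\eta)$ is automorphic, and Theorem \ref{Liouville} applies to it.

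Assume that $\La(\eta)$ is not holomorphic. We obtain $n_0\leq n-1$ with $m\leq n+n_0+3$. Thus $m\leq2n+2$ and $n_0\geq p-n+q-3$. For $q\geq4$ this gives $n_0>p-n$, and for $q=3$ it gives $n_0\geq p-n$. In both cases Proposition \ref{vanishing} contradicts the conclusion of Theorem \ref{Liouville}.
\end{proof}

\section{The Positive Definite Fourier Coefficients}

For $\beta>0$ we have $a_\beta(\eta,y1_n)=\int_M\eta\wedge\theta_\beta(y)$, where
\[
\theta_\beta(y)=e^{2\pi y\tr\beta}\sum_{(X,X)=2\beta}\phi(X)\,\varphi_n(\sqrt y\,g^{-1}X).
\]
Let $\delta_\beta$ be the current of integration over $\sum\phi(X)D_X$.

\begin{lemma}\label{local}
As $y\to\infty$, $\theta_\beta(y)$ tends to $\delta_\beta$ on continuous forms of compact support on $D$. Its mass on the unit ball about $gZ_0$ is $O(\|g\|^b)$ for some $b$, uniformly in $y\geq1$. The same holds for any subsum.
\end{lemma}

\begin{proof}
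This is the Thom form property of \cite{KMII}. Let $X_Z$ be the projection of $X$ to $Z$. The section $Z\mapsto X_Z$ vanishes transversally on $D_X$, and $|X_Z|$ grows exponentially with the distance from $D_X$. The summand for $X$ is $e^{-2\pi y|X_Z|^2}$ times a polynomial of degree $nq$ in $\sqrt y\,g^{-1}X$. Along $D_X$ the leading part of the polynomial is $(2y)^{nq/2}$ times the product of the differentials of the $nq$ coordinates of $X_Z$. So the summand tends to integration over $D_X$.

The stabilizer of $X$ is transitive on $D_X$, and all our $X$ are conjugate under $O(V(\R))$. So the mass of a summand on a unit ball at distance $R$ from $D_X$ is $O(e^{-bR})$ for every $b$, uniformly in $X$ and $y$. The number of $X$ with $D_X$ within distance $R$ of $gZ_0$ is bounded by a fixed power of $e^R\|g\|$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THC}]
Cover $\Mb$ by charts which lie in fixed Siegel sets and on which $t_\ell\geq T_0$ for all $\ell$ in the type of the chart. We take $T_0$ large in terms of $\beta$. By (\ref{pieces}) we may assume that $\eta=\eta_I$ is a piece in such a chart. If $I$ is empty, then $\eta$ is rapidly decreasing and Lemma \ref{local} applies. Otherwise put $\ell=\max I$. Then $\eta$ is $N_\ell$-invariant and $O(t_{\ell+1}^{-b})$ for all $b$.

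Consider first the $X\notin(E_\ell^\perp)^n$. Their majorant is $\gg T_0^2$ on the chart, while it equals $2\tr\beta$ on $D_X$. So $D_X$ does not meet the chart. Some $X'_{ic}$ with $i\leq\ell$ is nonzero, and its scale is $\gg T_0\sqrt y$. By Lemma \ref{uniform} and (\ref{mass}), integrated over $u$, these $X$ contribute
\[
O\big(e^{2\pi y\tr\beta-\eps T_0^2y}(\log y)^r\big)
\]
to $a_\beta$. This tends to $0$.

For the sums over $X\in(E_\ell^\perp)^n$ we may average over $(\G\cap N_\ell)\back N_\ell$, because $\eta$ is invariant. Since $\beta>0$, the image of $X$ in $W_\ell^n$ has rank $n$. So $N_\ell$ is transitive on $X+E_\ell(\R)^n$. The average of our subsum of $\theta_\beta(y)$ is therefore the corresponding Fourier coefficient $\theta^{(\ell)}_\beta(y)$ of $\theta^{(\ell)}$. By Lemma \ref{local} it tends locally to the average $\delta_\beta^{(\ell)}$ of the same subsum of $\delta_\beta$.

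By Proposition \ref{extension} we have $\theta^{(\ell)}_\beta(y)-\delta^{(\ell)}_\beta=\pi_\ell^*\Upsilon_y$ for a current $\Upsilon_y$ on the base. Apply Lemma \ref{local} with the fiber variables in a fixed compact set. We see that $\Upsilon_y$ tends to $0$ locally, and that its local masses are bounded by a fixed power of $t_{\ell+1}$ on the relevant Siegel set.

By a partition of unity on $N_J$ we lift $\eta$ to a form $\hat\eta$ with bounded support in the coordinates $(\nu,s,g_0)$. In these coordinates $\pi_\ell$ is the projection which forgets $s_1,\dots,s_\ell$ and part of $\nu$. So the fiber integral $(\pi_\ell)_*\hat\eta$ is continuous and $O(t_{\ell+1}^{-b})$ for all $b$. Its pairing with $\Upsilon_y$ therefore tends to $0$, which is the assertion.

Finally, for $X\in(E_\ell^\perp)^n$ the manifold $D_X$ is a union of fibers of $\pi_\ell$. So the same bounds show that the period converges absolutely.
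\end{proof}

\begin{proof}[Proof of Theorem \ref{THA}]
The lift is holomorphic by Theorem \ref{holomorph} if $q\geq3$ or $m>2n+2$. For $q=2$ the latter condition means $p>2n$. If $q=1$, the lift of any closed form on $\Mb$ is holomorphic by \cite[Theorem 1.2]{FM1}. In all these cases $a_\beta(\eta,v)$ does not depend on $v$. By Lemma \ref{finite} the form $\eta$ is regular, so Theorem \ref{THC} computes $a_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THD}]
We use Harder's description of the boundary cohomology \cite{Harder}. For $r=1$ each face is a flat torus bundle over a compact quotient of $D_1$. Its cohomology is computed by the $N$-invariant forms. These are the forms on the base with values in the flat bundle $\bigwedge W_1^*$. Represent the restriction of the given class by a harmonic form with values in this bundle. The metric on the cusp is orthogonal in $t$, the base and the fiber, and it depends on $t$ only by rescaling the fibers. So the pullback of our form to the cusp is closed and coclosed. On the cusp, any representative of the class differs from this pullback by an exact form. Cutting off a primitive, we obtain a representative $\eta$ for which $d^*\eta$ has compact support. Now apply Theorem \ref{THA}.
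\end{proof}

\section{The Exceptional Cases}

\begin{proof}[Proof of Theorem \ref{THB}(ii)]
Suppose that $\La(d\omega)=\int_{\partial\Mb}\omega\wedge\theta$ is holomorphic for all $\omega$ and all $\mathcal L$. Then the restriction $\theta^{(1)}$ to the face of $E_1$ is holomorphic in $\tau$. Shrinking the coset, we see that the summand of $\theta^{(1)}$ attached to any single $X\in W_1^n$ is holomorphic. At $\tau=iy1_n$ it is then a constant multiple of $e^{-\pi y\tr(X,X)}$.

However, this summand is a polynomial in $\sqrt yX$ times the Gaussian of the majorant. The polynomial is not zero, because $\prod_cz_{c+1,c}^q$ occurs in (\ref{phi}) when $n<p$. For $q\geq2$ the majorant of $W_1$ differs from its quadratic form. This is a contradiction for generic $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THB}(i)]
Now $D$ is Hermitian. Its complex structure is $J\omega_{\alpha1}=\omega_{\alpha2}$, and $\Omega=\sum_\alpha\omega_{\alpha1}\wedge\omega_{\alpha2}$ is a K\"ahler form. Let $\theta_1$ be attached to a lattice $L\subset V$, and let $\Theta=\sum_{x\in L}\varphi_0(g^{-1}x)$. By \cite[Theorem 1.3]{BF}, the derivative $\partial\theta_1/\partial\bar\tau$ at $\tau=i$ is a nonzero multiple of $dd^c\Theta$.

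\emph{The case $p=n$.} We reduce to the situation of \cite{Funke}. Take $\mathcal L=L^n$, where $L$ contains a positive frame of $n-1$ vectors with isotropic orthogonal complement. Let $2\beta$ be its Gram matrix, so that $C=C_\beta$ is a non-compact curve. For $n=1$ put $C=M$.

Suppose that $\La(1)$ is holomorphic. Restricting to $\h_{n-1}\times\h_1$, we see that the degree $n-1$ lift of the regular form $\theta_1(\tau)$ is holomorphic in all variables. By Theorem \ref{THC}, $\int_C\theta_1(\tau)$ is then holomorphic in $\tau$. But at each cusp of $C$, Poisson summation gives $\Theta=ct_1+(\text{rapidly decreasing})$ with $c>0$. So $\int_Cdd^c\Theta\neq0$ by Stokes' theorem, a contradiction.

\emph{The case $n<p\leq2n$.} Take $V$ with $r=2$. Put $n_0=p-n-1$ and $j=n-n_0\geq1$. Then $W_2$ is positive definite of dimension $2n_0+j-1$. For a coset $\mathcal L'\subset V^{n_0}$ and a holomorphic cusp form $h$ put
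\[
\xi=(\theta_{n_0},h),\qquad\eta=\xi\wedge\Omega,\qquad\mathcal L=\mathcal L'\times L^j .
\]
The form $\xi$ is closed, regular and of type $(n_0,n_0)$. As in the proof of Proposition \ref{vanishing}, its values lie in the $SO(p)$-types whose highest weights have $n_0$ entries $\pm2$. These do not occur in degree $2n_0-2$, so $\xi$ is primitive; compare \cite{BZ}. By the K\"ahler identities $\eta$ is closed and coclosed.

By (\ref{coframe}) and (\ref{center}), $\Omega$ is smooth on $\Mb$. It restricts to zero on the faces of isotropic lines. On the face of an isotropic plane $E$ it restricts to an area form of the modular curve attached to $E$. On this face $\xi$ restricts to a constant form $\xi_E$ on $\operatorname{Hom}(E^\perp/E,E)(\R)$, by Proposition \ref{extension}. By the argument just given, applied to $E^\perp/E$, it is primitive for the natural symplectic form $\Omega_E$. It is of type $(n_0,n_0)$ for any complex structure on $E(\R)$.

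Since $2n_0\leq\dim W_2$, the pluriharmonic part of $\theta_{n_0}^{(2)}$ is a nonzero holomorphic cusp form for suitable $\mathcal L'$. We take for $h$ one of its nonzero coordinates. Then $\xi_{E_2}\neq0$.

By (\ref{telescope}) we have $\Theta=R_0+t_1R_1+c\,t_1t_2$ with $c>0$. The form $Jd(t_1R_1)$ is a combination of $t_1\omega_{12}$ and the $t_1\omega_{\alpha1}$, $\alpha\geq2$, with coefficients flat along $s_2=0$. Moreover $Jd(t_1t_2)=t_1t_2(\omega_{12}-\omega_{21})$. So $d^c\Theta$ is smooth on $\Mb$, and on the face of $E$ it is a positive multiple of $d^c(t_1t_2)$.

Suppose that $\La(\eta)$ is holomorphic. Differentiate at $\diag(\tau',iy1_{j-1},i)$ with respect to $\bar\tau_{nn}$. Since $\overline{\theta_{n_0}(\tau')}=\theta_{n_0}(-\bar\tau')$, integration over $\tau'$ gives
\[
\int_M\xi\wedge\bar\xi\wedge\Omega\wedge\theta_1(iy)^{j-1}\wedge dd^c\Theta=0 .
\]
We apply Stokes' theorem, and only the faces of planes contribute. On such a face the zero vector of $E^\perp/E$ dominates $\theta_1(iy)$ as $y\to\infty$. So $y\,\theta_1(iy)$ tends to $\Omega_E$ times a positive number and a universal nonzero constant. In the limit we obtain
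\[
\sum_Ec_E\int\xi_E\wedge\bar\xi_E\wedge\Omega_E^{j-1}\wedge\Omega\wedge d^c(t_1t_2)=0,\qquad c_E>0 .
\]
All planes $E$ are conjugate under $O(V(\R))$. So by the Hodge-Riemann relations the nonzero summands have the same sign, and the summand for $E_2$ is not zero. This is a contradiction.
\end{proof}

\end{document}
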